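\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\dive}{\mathrm{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Swarm gradient dynamics:\\ a short proof of the functional inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolte, Miclo and Villeneuve derived the convergence of swarm gradient dynamics on the circle from a functional inequality of \L ojasiewicz type, whose constant is polynomial in the inverse temperature $\beta$. We prove this inequality in a few lines, by comparing both of its sides with a single number: the oscillation of the first variation of the cost. The argument improves both \L ojasiewicz exponents. It also raises the order of the constant from $\beta^{-3(2-m)/(1-2m)}$ to $\beta^{-1/(1-m)}$, where $m$ is the exponent of the penalization, and this order is optimal in general. As a complement, a truncation yields a linear inequality, with a constant of the same order, on every compact connected Riemannian manifold.
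\end{abstract}

\tableofcontents

\section{Introduction}

Gradient descent does not find the global minimum of a nonconvex function $U$ on a compact manifold $M$, because it stops in local wells. Simulated annealing escapes from them by adding a noise that fades with time. Its convergence rests on a log-Sobolev inequality whose constant is in general exponentially small in the inverse temperature $\beta$, so that the cooling has to be logarithmically slow, see Holley, Kusuoka and Stroock \cite{HKS}.

\paragraph{Swarm gradient dynamics}
Bolte, Miclo and Villeneuve \cite{BMV} proposed to replace the Boltzmann entropy underlying this method by another convex penalization. They consider the cost
\begin{equation}\label{cost}
\cU_\beta[\rho]=\beta\int_M U\rho\,d\ell+\int_M\varphi(\rho)\,d\ell,
\end{equation}
where $\rho$ is a probability density with respect to the normalized volume $\ell$. Its Monge-Kantorovich gradient flow, in the sense of Otto \cite{Otto}, is
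\begin{equation}\label{flow}
\partial_t\rho=\dive\big(\rho\,\nabla(\beta_tU+\varphi'(\rho))\big).
\end{equation}
The noise felt by a particle now depends on the local density of the swarm. The function $\varphi$ of interest is built from the power $r^m$ below $1$ and is quadratic above $1$.

\paragraph{The functional inequality}
Let $\I=\cU_\beta-\min\cU_\beta$, and let $\J$ be the squared norm of the gradient of $\cU_\beta$. The main theorem of \cite{BMV}, which is Theorem~2 there, concerns a circle of length $L$ and $m\in(0,1/2)$. It asserts that every density $\rho$ satisfies
\begin{equation}\label{bmv}
\J[\rho]\geq c(\beta)\,\Omega(\I[\rho]),\qquad\text{where}\quad
\Omega(r)=\begin{cases} r^{3/2}&\text{if } 0\le r<1,\\[1mm] r^{\frac{1-2m}{2(1-m)}}&\text{if } r\geq 1.\end{cases}
\end{equation}
For given $m$, the constant $c(\beta)$ depends only on $L$ and on the minimum of the stationary density. As $\beta\to+\infty$, it is at least of order $\beta^{-\gamma}$, with $\gamma=3(2-m)/(1-2m)$.

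\paragraph{The idea of the proof}
Let $\mu$ be the stationary density and $g=\varphi'(\rho)-\varphi'(\mu)$. Then $\J[\rho]=\int|\nabla g|^2\rho\,d\ell$, and the difficulty is that the weight $\rho$ can be small. In \cite{BMV} the weight is absorbed into a nonlinear change of unknown $\theta(g)$. The function $\theta$ is estimated separately for positive, small negative and large negative arguments, and these estimates are then inverted and carried through a scaling property of $\Omega$. The bound on $\I$ goes through a monotonicity lemma of its own.

None of these steps is needed. We replace the weight by its minimum and express everything through the number $G=\max g-\min g$. With $p=1/(1-m)$, each of the inequalities
\[
\I[\rho]\leq\min(G,G^2),\qquad \rho\geq\frac{\min\mu}{(1+G)^p},\qquad \int|\nabla g|^2\,d\ell\geq\frac{4G^2}{L^2}
\]
takes a line or two. The last two bound $\J[\rho]$ below by a multiple of $G^2/(1+G)^p$. This quantity tends to infinity with $G$ exactly when $p<2$, which is the hypothesis $m<1/2$.

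The complete proof is in Section~\ref{s:circle} and uses no outside result. Section~\ref{s:more} is a complement on which it does not depend. There we remove, for the same penalizations, the restriction on the dimension, as conjectured in \cite{BMV}, and we draw the consequence for cooling schedules.

\paragraph{Related works}
Several ingredients come from \cite{BMV}: the unknown $g$, the bound $\I\le\int g^2\,d\ell$, the polynomial lower bound on $\mu$, and the use of a zero of $g$ together with the Cauchy-Schwarz inequality along an arc. We reprove those that we use. We know of no other earlier proof of \eqref{bmv}. Le and Miclo \cite{LM} treat finite state spaces. Aubert \cite{Aubert} avoids such inequalities by adding a control to the dynamics, and lists the extension of \cite{BMV} to higher dimensions as open.

The reading of entropy-dissipation inequalities as \L ojasiewicz inequalities is developed by Blanchet and Bolte \cite{BB}. For nonlinear diffusions on the circle without a potential, such inequalities are proved by Carrillo, Dolbeault, Gentil and J\"ungel \cite{CDGJ}. Kondratyev and Vorotnikov \cite{KV} obtain generalized log-Sobolev inequalities, for a fixed equilibrium, without displacement convexity. For nondegenerate diffusions on $\R^d$, Liu and Wang \cite{LW} assume a bound on $\|g\|_\infty$, deduce pointwise bounds on $\rho$, and apply a Poincar\'e inequality. Our lower bound on $\rho$ is of the same kind, but here $G$ is unrestricted, and the proof consists in keeping track of it.

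\section{Setting of the problem}

\subsection{The penalization and its stationary density}

Let $M$ be a compact connected Riemannian manifold, with volume measure $\ell$ normalized by $\ell(M)=1$. By a \emph{density} we mean a measurable probability density with respect to $\ell$. Let $U:M\to\R$ be of class $C^1$, let $\beta>0$, and write $\osc(f)=\max f-\min f$. For $m\in(0,1)$, set
\[
p=\frac1{1-m}>1,\qquad
\varphi(r)=\begin{cases}\dfrac{r^m-1-m(r-1)}{m(m-1)}&\text{if } 0\leq r\leq1,\\[3mm] \dfrac{(r-1)^2}{2}&\text{if } r>1.\end{cases}
\]
This is the function $\varphi_{m,2}$ of \cite{BMV}. It is nonnegative, continuous on $[0,+\infty)$ and $C^2$ on $(0,+\infty)$, with
\begin{equation}\label{phi}
\varphi'(r)=p\,(1-r^{-1/p})\ \text{ on }(0,1],\qquad \varphi'(r)=r-1\ \text{ on }[1,+\infty),\qquad \varphi''\geq1 .
\end{equation}
Thus $\varphi'$ is an increasing bijection from $(0,+\infty)$ onto $\R$. Call $\psi$ its inverse. By the intermediate value theorem, there is a unique $c^*\in\R$ for which
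\[
\mu=\psi(c^*-\beta U)
\]
is a density. This is the \emph{stationary density}. It is continuous and positive, and its extreme values satisfy $\mu_{\min}\leq1\leq\mu_{\max}$.

\subsection{The reduced cost and its squared gradient}

For $r\geq0$, $s>0$ and a density $\rho$, put
\[
D(r,s)=\varphi(r)-\varphi(s)-\varphi'(s)(r-s),\qquad \I[\rho]=\int_MD(\rho,\mu)\,d\ell .
\]
Since $\beta U=c^*-\varphi'(\mu)$, we have $\I[\rho]=\cU_\beta[\rho]-\cU_\beta[\mu]$. By strict convexity of $\varphi$, the density $\mu$ is therefore the unique minimizer of \eqref{cost}. Put also
\[
g=\varphi'(\rho)-\varphi'(\mu),\qquad \J[\rho]=\int_M|\nabla g|^2\rho\,d\ell .
\]
The gradient is a weak gradient, and $\J[\rho]=+\infty$ when $g\notin W^{1,1}(M)$. Remark~\ref{r:weak} checks that, in the setting of \eqref{bmv}, allowing $\rho$ to vanish leads to the same functional.

\section{The functional inequality on the circle}\label{s:circle}

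\subsection{Main theorem}

\begin{theorem}[The Bolte-Miclo-Villeneuve inequality, sharpened]\label{t:circle}
Let $M=\TT=\R/(L\ZZ)$ and $m\in(0,1/2)$. Every density $\rho$ satisfies
\begin{equation}\label{main}
\J[\rho]\ \geq\ c(\beta)\,\min\Big(\I[\rho],\ \I[\rho]^{\frac{1-2m}{1-m}}\Big),
\end{equation}
where
\[
c(\beta)=\frac{\mu_{\min}}{L^2}\ \geq\ \frac{1}{L^2}\,\big(1+\beta\,\osc(U)\big)^{-\frac1{1-m}}.
\]
\end{theorem}

This contains \eqref{bmv} with all its stated features. The minimum in \eqref{main} equals $\I\geq\I^{3/2}$ when $\I<1$, and $\Omega(\I)^2\geq\Omega(\I)$ when $\I\geq1$. The constant depends only on $\mu_{\min}$ and $L$. Finally, since $p<2<\gamma$, it may be lowered to $L^{-2}(1+\beta\,\osc(U))^{-\gamma}$, which has the order given in \cite{BMV}.

\subsection{Two elementary estimates}

Both estimates hold for every $m\in(0,1)$. The first one only expresses that $\varphi''\geq1$: for $r,s>0$,
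\begin{equation}\label{convex}
\tfrac12(r-s)^2\ \leq\ D(r,s)\ \leq\ (r-s)\big(\varphi'(r)-\varphi'(s)\big)\ \leq\ \big(\varphi'(r)-\varphi'(s)\big)^2 .
\end{equation}
From left to right, these inequalities follow from Taylor's formula, from $D(s,r)\geq0$, and from the mean value theorem. The second estimate inverts $\varphi'$.

\begin{lemma}[From a lower bound on $\varphi'(r)$ to a lower bound on $r$]\label{l:inv}
Let $a\in(0,1]$, $t\geq0$ and $r>0$. If $\varphi'(r)\geq\varphi'(a)-t$, then $r\geq a\,(1+t)^{-p}$.
\end{lemma}

\begin{proof}
We may assume $r<a$. Then \eqref{phi} gives $r^{-1/p}\leq a^{-1/p}+t/p\leq a^{-1/p}(1+t)$.
\end{proof}

The function $\varphi'(\mu)=c^*-\beta U$ has oscillation $\beta\,\osc(U)$, and it vanishes at a point where $\mu=1$. With $a=1$ in the lemma, this gives
\begin{equation}\label{mu}
|\varphi'(\mu)|\leq\beta\,\osc(U)\qquad\text{and}\qquad\mu_{\min}\geq\big(1+\beta\,\osc(U)\big)^{-p}.
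\end{equation}

\subsection{Proof of Theorem \ref{t:circle}}

The lower bound on $c(\beta)$ is \eqref{mu}. To prove \eqref{main} we may assume $\J[\rho]<+\infty$, so that $g$ is absolutely continuous after a modification on a null set. Let $G=\osc(g)$. The function $g$ has the sign of $\rho-\mu$, whose integral is zero. Hence $g$ vanishes somewhere, and $|g|\leq G$.

\medskip\noindent\emph{The cost.} By \eqref{convex}, and because $\rho$ and $\mu$ are densities,
\begin{equation}\label{one}
\I[\rho]\leq\int_\TT g\rho\,d\ell-\int_\TT g\mu\,d\ell\leq G\qquad\text{and}\qquad\I[\rho]\leq\int_\TT g^2\,d\ell\leq G^2 .
\end{equation}

\noindent\emph{The weight.} We have $\varphi'(\rho)=\varphi'(\mu)+g\geq\varphi'(\mu_{\min})-G$, so Lemma~\ref{l:inv} gives
\begin{equation}\label{two}
\rho\geq\mu_{\min}\,(1+G)^{-p}.
\end{equation}

\noindent\emph{The gradient.} Two arcs join a minimum point of $g$ to a maximum point, and $dx=L\,d\ell$. By the Cauchy-Schwarz inequality,
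\begin{equation}\label{three}
(2G)^2\leq\Big(L\int_\TT|\nabla g|\,d\ell\Big)^2\leq L^2\int_\TT|\nabla g|^2\,d\ell .
\end{equation}

Since $m<1/2$, we have $p<2$ and $(1+G)^p\leq4\max(1,G^p)$. Using \eqref{two} and \eqref{three}, and then \eqref{one}, we obtain
\[
\frac{L^2}{\mu_{\min}}\,\J[\rho]\ \geq\ \frac{4G^2}{(1+G)^p}\ \geq\ \min\big(G^2,G^{2-p}\big)\ \geq\ \min\big(\I[\rho],\I[\rho]^{2-p}\big).
\]
As $2-p=(1-2m)/(1-m)$, this is \eqref{main}.\qed

\medskip

\begin{remark}[Densities that may vanish]\label{r:weak}
In the theory of gradient flows \cite{AGS}, one only asks that the pressure $\int_0^\rho s\varphi''(s)\,ds$ belong to $W^{1,1}$, and one integrates $|\nabla g|^2\rho$ over $\{\rho>0\}$. In the setting of Theorem~\ref{t:circle} this defines the same $\J$. Indeed, $\rho$ is then continuous, and locally absolutely continuous on $\{\rho>0\}$. Suppose that the integral is finite. Since $\nabla\varphi'(\mu)=-\beta\nabla U$ is bounded, the function
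\[
\sqrt\rho\,\nabla\varphi'(\rho)=\big(m-\tfrac12\big)^{-1}\,\nabla\big(\rho^{m-1/2}\big)
\]
is square integrable on $\{0<\rho<1\}$. So the negative power $\rho^{m-1/2}$ is bounded on each arc of this set, and no such arc ends at a zero of $\rho$. It follows that $\rho>0$ on $\TT$ and $g\in W^{1,1}(\TT)$.
\end{remark}

\section{Higher dimensions and time-dependent dynamics}\label{s:more}

\subsection{A linear inequality on compact manifolds}

In higher dimensions the gradient no longer controls the oscillation. However, \eqref{two} only uses a lower bound on $g$, and such a bound can be imposed by truncation. The constant will then involve $\beta\,\osc(U)$, and not $\mu_{\min}$ alone.

In place of \eqref{three} we use the Poincar\'e inequality of $M$, see \cite{Hebey}: there is $\lambda>0$, depending only on $M$, such that
\begin{equation}\label{poinc}
\lambda\int_M(f-\bar f)^2\,d\ell\leq\int_M|\nabla f|^2\,d\ell,\qquad\text{where }\bar f=\int_Mf\,d\ell ,
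\end{equation}
for all $f\in W^{1,2}(M)$. It extends to $f\in W^{1,1}(M)$ by truncation and Fatou's lemma.

\begin{theorem}[A functional inequality in every dimension]\label{t:manifold}
Let $M$ be a compact connected Riemannian manifold and $m\in(0,1)$. Every density $\rho$ satisfies
\[
\J[\rho]\geq\kappa(\beta)\,\I[\rho],\qquad\text{where}\quad\kappa(\beta)=\frac\lambda2\left(\frac{m}{(1+m)(1+\beta\,\osc(U))}\right)^{\frac1{1-m}}.
\]
\end{theorem}

\begin{proof}
Assume $\J[\rho]<+\infty$. Set $K=\beta\,\osc(U)$, $\delta=(1+K)/m$ and $h=\max(g,-\delta)$. We claim that
\begin{equation}\label{trunc}
D(\rho,\mu)\leq(\rho-\mu)\,h .
\end{equation}
Where $g\geq-\delta$, this is \eqref{convex}. Elsewhere $\rho<\mu$, and the convexity of $D(\cdot,\mu)$ on $[0,\mu]$ gives $D(\rho,\mu)\leq(\mu-\rho)\,D(0,\mu)/\mu$. It remains to check that $D(0,\mu)/\mu\leq\delta$. This follows from \eqref{mu}, because
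\[
\frac{D(0,s)}s=\frac{s^{m-1}}m=\frac{1-\varphi'(s)/p}m\quad\text{if }s\leq1,\qquad
\frac{D(0,s)}s\leq\varphi(0)+\varphi'(s)=\frac1m+\varphi'(s)\quad\text{if }s>1 .
\]

By \eqref{trunc}, the first inequality in \eqref{convex}, and $2xy-x^2/2\leq2y^2$,
\[
D(\rho,\mu)\leq2(\rho-\mu)h-\tfrac12(\rho-\mu)^2\leq2(\rho-\mu)\bar h+2(h-\bar h)^2 .
\]
The term $2(\rho-\mu)\bar h$ has zero integral, so \eqref{poinc} yields
\[
\I[\rho]\leq\frac2\lambda\int_M|\nabla h|^2\,d\ell=\frac2\lambda\int_{\{g>-\delta\}}|\nabla g|^2\,d\ell .
\]
On $\{g>-\delta\}$ we have $\varphi'(\rho)\geq-K-\delta$, and thus $\rho\geq(1+K+\delta)^{-p}$ by Lemma~\ref{l:inv}. Therefore $\I[\rho]\leq\frac2\lambda(1+K+\delta)^p\,\J[\rho]=\J[\rho]/\kappa(\beta)$.
\end{proof}

Only the truncated function $h$ was differentiated. The proof therefore also applies when $\rho$ is allowed to vanish and $\nabla g$ is defined through the truncations of $g$.

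\begin{remark}[The power of $\beta$ is optimal]
Suppose that the set of minimizers of $U$ is the union of two disjoint closed sets $Z_+$ and $Z_-$ of positive measure. Fix a smooth $f:M\to[-1,1]$ equal to $\pm1$ near $Z_\pm$. Let $\rho=\psi(\varphi'(\mu)+f+b)$, where $b\in[-1,1]$ is chosen to make $\rho$ a density, so that $g=f+b$.

On one of the sets $Z_\pm$ we have $|g|\geq1$. There $\mu=\mu_{\max}\geq1$, and the convexity of $\psi$ gives $|\rho-\mu|\geq1-\psi(-1)>0$. By \eqref{convex}, $\I[\rho]$ is bounded away from zero uniformly in $\beta$.

On the other hand $\mu_{\max}\leq1/\ell(Z_+)$, so $\varphi'(\rho)\leq C-\beta(U-\min U)$ with $C$ independent of $\beta$. Hence $\rho=O(\beta^{-p})$ on the support of $\nabla f$, and $\J[\rho]=O(\beta^{-p})$. For such a $U$, an inequality $\J\geq c(\beta)\,\Omega(\I)$, with any fixed nondecreasing $\Omega$ positive on $(0,+\infty)$, forces $c(\beta)=O(\beta^{-1/(1-m)})$.
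\end{remark}

\subsection{Convergence under polynomial schedules}

As in \cite{BMV}, we do not address the existence and regularity of solutions to \eqref{flow}. We \emph{assume} that we are given a curve of densities $(\rho_t)_{t\geq1}$ for which $t\mapsto\cU_{\beta_t}[\rho_t]$ is locally absolutely continuous, with
\begin{equation}\label{energy}
\frac{d}{dt}\,\cU_{\beta_t}[\rho_t]\leq-\J[\rho_t]+\dot\beta_t\int_MU\rho_t\,d\ell\qquad\text{for almost every }t,
\end{equation}
where $\J$ is computed with $\beta=\beta_t$. For smooth positive solutions of \eqref{flow}, an integration by parts gives equality in \eqref{energy}. The proof below is the free energy method of Miclo \cite{Miclo}, also followed in \cite{BMV}, applied to $\cU_\beta/\beta$.

\begin{corollary}[Global optimization in every dimension]
Let $M$ and $m$ be as in Theorem~\ref{t:manifold}. Let $t\mapsto\beta_t$ be positive, $C^1$ and nondecreasing, with $\beta_t\to+\infty$ and $\int_1^{+\infty}\beta_t^{-1/(1-m)}\,dt=+\infty$. Under assumption \eqref{energy},
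\[
\lim_{t\to+\infty}\int_MU\rho_t\,d\ell=\min_MU .
\]
\end{corollary}

\begin{proof}
Put $e(t)=\beta_t^{-1}\cU_{\beta_t}[\rho_t]-\min U$ and $\gap(\beta)=\beta^{-1}\min\cU_\beta-\min U$. Since $\varphi\geq0$, we have $0\leq\int_MU\rho_t\,d\ell-\min U\leq e(t)$. By \eqref{energy} and Theorem~\ref{t:manifold},
\[
\dot e(t)\leq-\frac{\J[\rho_t]}{\beta_t}-\frac{\dot\beta_t}{\beta_t^2}\int_M\varphi(\rho_t)\,d\ell\leq-\kappa(\beta_t)\big(e(t)-\gap(\beta_t)\big).
\]
Fix $\varepsilon>0$. Evaluating $\cU_\beta$ at the uniform density on $\{U<\min U+\varepsilon/2\}$ shows that $\gap(\beta_t)\leq\varepsilon$ for all $t$ larger than some $T$. Gr\"onwall's lemma then gives
\[
e(t)\leq\varepsilon+e(T)\exp\Big(-\int_T^t\kappa(\beta_s)\,ds\Big)\qquad\text{for }t\geq T,
\]
and the integral diverges as $t\to+\infty$.
\end{proof}

The corollary covers $\beta_t=kt^a$ for all $k>0$ and $0<a\leq1-m$. This includes the schedule $kt^{1/\gamma}$ used on the circle in \cite[Theorem~4]{BMV}.

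\end{document}
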